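\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}

\begin{document}

\title[Root Functions of Oblique Derivative Problems]
{On Completeness of Root Functions\\ of Oblique Derivative Problems\\ with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a second order uniformly elliptic operator with real measurable coefficients in a
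bounded domain of $\R^n$, under the Dirichlet condition on one part of the boundary and a real
oblique derivative condition on the other. We prove that the root functions are complete, with no
smallness assumption, whenever the data are irregular at scale $r$ in only $O(r^{-2})$ balls of
radius $r$. The exponent $2$ cannot be increased in any dimension $n\ge3$. Edges of the boundary
and jumps of the boundary operator along hypersurfaces do not count as irregular. For continuous
leading coefficients this yields completeness for every measurable oblique field on a Lipschitz
domain in $\R^3$ and, in all dimensions, for fields with jumps of any size on domains with edges.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

There are two classical ways to show that the root functions of an elliptic problem are complete.
Keldysh \cite{Keld51} regards the problem as a compact perturbation of a self-adjoint one. Agmon
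\cite{Agmo62} estimates the resolvent on rays which, for a second order operator in $\R^n$, have
to divide the plane into corners of opening less than $2\pi/n$. If the principal parts are real
and the data are smooth, all rays but the positive one are available.

Both methods lose much of their force when the data are not smooth. For variational problems in
Lipschitz domains we refer to Agranovich \cite{Agra02,Agra08}. Conical points were treated in
\cite{EKS01}, and singular boundaries more generally in \cite{Tark07}. On a domain with edges
this approach presupposes the invertibility of an operator-valued edge symbol, which is seldom
possible to verify.

The oblique derivative problem with a discontinuous vector field was taken up by Shlapunov and
Tarkhanov \cite{ShTa13}. They left the edge symbol for future work and used the energy form
instead. In the coercive case their theorem requires the tangential term to define a form of norm
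less than $\sin(\pi/n)$ on the energy space. Thus the field has to be close to the conormal.
Moreover, its component across the surface of discontinuity cannot jump at all, for the form would
then involve the trace of an $H^1$ function on a surface of codimension two.

The purpose of this paper is to remove both restrictions for real fields, and to determine how much
irregularity is compatible with completeness. Call a ball of radius $r$ regular if the problem is
close in it to a constant coefficient problem in the whole space, a half-space or a wedge. Our main
result, Theorem \ref{t.main}, asserts that the root functions are complete, and even admit spectral
synthesis, if the centres of irregular balls can be covered by $O(r^{-2})$ balls of radius $r$.
The critical exponent is $2$ whatever the dimension of the space: by Theorem \ref{t.sharp} the
assertion is false for $O(r^{-d})$ with any $d>2$ and any $n\ge3$.

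In particular, completeness holds in a plane Lipschitz domain if all coefficients are merely
measurable. In a Lipschitz domain of $\R^3$ it holds for every measurable oblique field, and the
leading coefficients need only be continuous or of bounded variation. In $\R^n$ the continuity of
these coefficients may be replaced by membership in $W^{1,n-2}$, the boundary may have edges, and
the field may have jumps of any size along hypersurfaces of the boundary. To our knowledge the
statements on discontinuous fields are new already for the Laplace operator in a ball.

The proof has three parts. A determinant argument in Banach spaces bounds the growth of the
resolvent by the codimension of a subspace on which the operator is bounded below. The maximum
principle shows that the rays outside some corner of opening less than $\pi$ are always of minimal
growth. Finally, the model problem in a wedge has no bounded solutions for spectral parameters off
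the half-axis $[0,\infty)$, which disposes of the edge symbol. Hence an approximate eigenfunction
can attain its maximum only at an irregular point, and the codimension in question is the number of
irregular balls.

Only the zero order coefficients are allowed to be complex here, so the complex non-coercive
problems of \cite{ShTa13} are not covered. The domain in Theorem \ref{t.sharp} is not Lipschitz,
and the case of an arbitrary measurable field on a smooth boundary remains open for $n\ge4$.

\section{Lower bounds on subspaces of finite codimension}
\label{s.1}

Let $T$ be a densely defined operator with compact resolvent $\cR(\lambda)=(T-\lambda)^{-1}$ in an
infinite-dimensional complex Banach space $X$. We say that $T$ admits spectral synthesis if each
closed subspace invariant under all $\cR(\lambda)$ is the closed span of the root vectors it
contains. For the subspace $X$ this is completeness.

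In a Hilbert space it is known that the order of an operator in the angle condition may be replaced
by that of a Hermitian component, see \cite[Ch.~V, \S~6]{GoKr69}. Criteria in Banach spaces go back
to \cite{Mark66}. The criterion below is in the same spirit, but uses nothing except a priori
estimates.

\begin{lem}
\label{l.det}
Let $L,J:Z\to X$ be operators of norm at most $1$ between infinite-dimensional Banach spaces, such
that $L(z)=L-zJ$ is Fredholm of index zero for $z$ in a bounded domain $U\subset\C$. Suppose that
$\|L(z_0)^{-1}\|\le 1/c$ for some $z_0\in U$, and that
$$
 \|L(z)y\|\ge c\,\|y\|,\qquad z\in U,\ y\in Y,
$$
where $Y\subset Z$ is closed and of codimension at most $N$, with $N\ge2$. Then, for each compact
$K\subset U$,
$$
 \int_K\log^+\|L(z)^{-1}\|\,d\Re z\,d\Im z\le C\,N\log N,
$$
where $C$ depends only on $U$, $K$, $z_0$ and $c$.
\end{lem}

\begin{proof}
We may assume that the codimension is $N$. An Auerbach basis of $Z/Y$ gives vectors
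$e_1,\dots,e_N\in Z$ of norm at most $2$ and biorthogonal functionals $e_i^*$ of norm $1$ vanishing
on $Y$. Set
$$
 D(z)=\sup\big|\det\big(\phi_i(L(z)e_j)\big)\big|,
$$
the supremum being over all $\phi_1,\dots,\phi_N$ in the unit ball of $X^*$ which annihilate
$L(z)Y$. The choice $\phi_i=c\,e_i^*L(z_0)^{-1}$ shows that $D(z_0)\ge c^N$. If
$u=y+\sum t_je_j$ with $y\in Y$, then $\phi_i(L(z)u)=\sum_j t_j\phi_i(L(z)e_j)$. Estimating the $t_j$
by Cramer's rule, and then $y$ by the hypothesis, we get
$$
 D(z)\le M,\qquad \|L(z)^{-1}\|\le M/D(z),\qquad\text{where } M=(CN)^{2N}.
$$

Let $\phi^0$ have norm at most $1$ and annihilate $L(z_1)Y$. By the Hahn--Banach theorem there are
functionals $\phi^k$ with $\|\phi^k\|\le c^{-k}$ and $\phi^{k+1}(L(z_1)y)=\phi^k(Jy)$ for $y\in Y$.
The sum $\sum_k(z-z_1)^k\phi^k$ annihilates $L(z)Y$ and has norm at most $(1-|z-z_1|/c)^{-1}$. On
extending each $\phi_i$ in this way we obtain a holomorphic determinant, and the logarithm of its
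modulus is subharmonic. Hence $D$ is lower semicontinuous, and $\omega=\log(M/D)\ge0$ satisfies
\begin{equation}
\label{eq.mean}
 \frac1{\pi\rho^2}\int_{|z-z_1|<\rho}\omega\le\omega(z_1)+N\log2
\end{equation}
for all discs in $U$ of radius $\rho\le c/2$.

Fix a small $\rho$ and let $I(z)$ be the integral of $\omega$ over the disc of radius $\rho$ about
$z$. Then $I(z_0)\le CN\log N$. If $|z''-z'|\le\rho$ and $\dist(z',\partial U)>4\rho$, choose $z_1$
with $|z_1-z'|<\rho$ and $\pi\rho^2\omega(z_1)\le I(z')$. Inequality (\ref{eq.mean}) with radius
$3\rho$ gives $I(z'')\le9\,(I(z')+\pi\rho^2N)$. A fixed finite number of such steps covers $K$.
\end{proof}

\begin{defn}
\label{d.order}
Let $0\le\delta<\pi/2$ and $p>0$. We say that $T$ is of order $p$ for $|\arg\lambda|\ge\delta$ if
there is $c>0$ such that, for every large $R$, the domain of $T$ has a subspace $Y$, closed in the
graph norm and of codimension at most $R^p/c$, on which
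$$
 \|(T-\lambda)y\|\ge cR\,\|y\|\qquad\text{whenever } R/2\le|\lambda|\le2R,\ |\arg\lambda|\ge\delta.
$$
\end{defn}

\begin{thm}
\label{t.abstract}
Suppose that $\|\cR(\lambda)\|\le C/|\lambda|$ for all large $\lambda$ with
$|\arg\lambda|\ge\vartheta$. Let $T$ be of some finite order $q$ for $|\arg\lambda|\ge0$, and of
order $p<\pi/(2\vartheta)$ for $|\arg\lambda|\ge\delta$ with every $\delta>0$. Then $T$ admits
spectral synthesis.
\end{thm}

\begin{proof}
Let $f$ belong to an invariant subspace, and let $g\in X^*$ annihilate the root vectors in this
subspace. The coefficients of the principal parts of $\cR(\lambda)f$ are such root vectors, so
$F(\lambda)=g(\cR(\lambda)f)$ is entire.

Give the domain of $T$ the norm $\|u\|+\|Tu\|/R$, and apply Lemma \ref{l.det} to $L(z)=T/R-z$ with
$z_0=-1$. As $U$ we take the annulus $1/2<|z|<2$ or its part $|\arg z|>\delta$. Since $\log|F|$ is
subharmonic, we get for large $|\lambda|$
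$$
 \log|F(\lambda)|\le C|\lambda|^{q}\log|\lambda|,\qquad\text{and}\qquad
 \log|F(\lambda)|\le C_\delta|\lambda|^{p}\log|\lambda|\quad\text{if }|\arg\lambda|\ge2\delta.
$$
Take $p<p'<\pi/(2\vartheta)$. If $\delta$ is small, the Phragm\'en--Lindel\"of theorem shows that
$F(\lambda)\exp(-\lambda^{p'})$ is bounded for $|\arg\lambda|\le2\delta$. So $F$ has order at most
$p'$. The same theorem, applied in the corner $|\arg\lambda|\le\vartheta$, now shows that $F$ is
bounded. As $F$ tends to zero on the negative axis, $F\equiv0$, and
$g(f)=\lim_{\mu\to+\infty}\mu F(-\mu)=0$.
\end{proof}

\section{The oblique derivative problem}
\label{s.2}

Let $\cD$ be a bounded domain in $\R^n$, $n\ge2$, let $S\subset\partial\cD$ be closed, and put
$\Gamma=\partial\cD\setminus S$. Either set may be empty. We consider the problem
\begin{equation}
\label{eq.P}
 \left\{\begin{array}{rcll}
 Au:=Pu+a_0u&=&f&\text{in }\cD,\\
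 Bu:=\partial_\ell u+b_0u&=&g&\text{on }\Gamma,\\
 u&=&0&\text{on }S,
 \end{array}\right.
 \qquad P=-\sum_{i,j=1}^n a_{i,j}\partial_i\partial_j+\sum_{j=1}^n a_j\partial_j .
\end{equation}
All coefficients and data are bounded Borel functions. The matrix $a=(a_{i,j})$ is real, symmetric
and uniformly positive definite, $a_1,\dots,a_n$ are real, and $\ell$ is a real unit vector field.
The functions $a_0$ and $b_0$ may be complex. We write $B_r(x)$ for balls and $\|\cdot\|$ for the
supremum norm. Two conditions are assumed throughout.
\begin{enumerate}
\item[(O)] Near each point of $\overline\Gamma$ there are affine coordinates in which
$\cD=\{x_n>\gamma(x')\}$, where $\gamma$ has Lipschitz constant $M_0$, and $|\ell'|\le m_0\ell_n$
with $m_0M_0<1$.
\item[(S)] There is $c>0$ such that, for $x\in S$ and $r<c$, the set $B_r(x)\setminus\cD$ has
measure at least $cr^n$, and $B_r(x)$ contains a point of $S$ at distance at least $cr$ from $\Gamma$.
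\end{enumerate}
Condition (O) is the customary meaning of obliqueness on a Lipschitz boundary, cf.\ \cite{Lieb13}.
On a $C^1$ boundary it says only that $\ell$ points inwards and is uniformly transversal. At an edge
it requires transversality to both faces. Condition (S) holds, for instance, if $\cD$ is Lipschitz
and $S$ is the closure of a Lipschitz subdomain of $\partial\cD$.

No energy form is available, and we use viscosity solutions. Let $X$ be the space of continuous
functions on $\oD$ which vanish on $S$. A real $w\in X$ solves $Pw=f$, $\partial_\ell w=g$ if
\begin{align*}
 \eliminf_{y\to x}\,(P\varphi-f)(y)&\le0&&\text{for }x\in\cD,\ \varphi\in W^{2,n}_{\rm loc},\\
 \limsup_{\Gamma\ni y\to x}\,(\partial_\ell\varphi-g)(y)&\ge0&&\text{for }x\in\Gamma,\ \varphi\in C^2,
\end{align*}
whenever $w-\varphi$ has a local maximum at $x$ relative to $\oD$, and if the same holds for
$-w,-f,-g$. Upper limits along the boundary include the point $y=x$. A complex $u\in X$ solves
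(\ref{eq.P}) if, for each $\zeta\in\C$, the function $\Re(\zeta u)$ solves the real problem with data
$\Re\,\zeta(f-a_0u)$ and $\Re\,\zeta(g-b_0u)$. Solutions of class
$C^1(\oD)\cap W^{2,n}_{\rm loc}(\cD)$ in the usual sense are solutions in this sense.

\begin{defn}
A realization of problem (\ref{eq.P}) is a closed linear operator $T$ in $X$ with non-empty resolvent
set, such that each $u$ in its domain solves (\ref{eq.P}) with $f=Tu$ and $g=0$.
\end{defn}

We shall see that realizations exist. For measurable $a_{i,j}$ solutions need not be unique
\cite{Nadi97}, and our results apply to every realization.

Two groups of interior results will be used. The first consists of the Krylov--Safonov estimates for
viscosity solutions of the extremal inequalities of Pucci: the weak Harnack inequality, the strong
maximum principle, the H\"older estimate and the Harnack inequality
$\sup_{B_r}w\le C(\inf_{B_r}w+r^2\sup_{B_{2r}}|f|)$ for $w\ge0$ in $B_{2r}$, see \cite{CaCa95,Trud88}.
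The second is stability: a locally uniform limit of solutions is a solution if the coefficients and
right-hand sides are uniformly bounded and converge in $L^n_{\rm loc}$, see \cite[Theorem 3.8]{CCKS96}.

Boundary H\"older estimates for strong solutions with measurable $\ell$ can be found in
\cite{Lieb87}. We adapt the barrier argument to semicontinuous functions. A bounded upper
semicontinuous function $w$ on $\oD$ is called an $(F,G)$-subsolution, for constants $F,G\ge0$, if
$w\le0$ on $S\setminus\overline\Gamma$ and if, at every local maximum point $x$ of $w-\varphi$ with
$\varphi\in C^2$, one of the following holds:
\begin{equation}
\label{eq.sub}
 \begin{array}{l}
 x\in\cD\ \text{ and }\ \eliminf_{y\to x}P\varphi(y)\le F,\\
 x\in\overline\Gamma\ \text{ and }\ \limsup_{\Gamma\ni y\to x}\partial_\ell\varphi(y)\ge-G,\\
 x\in S\ \text{ and }\ w(x)\le0 .
 \end{array}
\end{equation}
Fix a small $c_*>0$ depending on the constants in (O). For $x\in\partial\cD$ let $K_r(x)$ be the set of
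points of $\cD\cap\overline B_{c_*r}(x)$ at distance at least $c_*^2r$ from $\partial\cD$.

\begin{lem}
\label{l.cone}
Let $r$ be small, $x\in\partial\cD$ and $\dist(x,\Gamma)\le r$. Suppose an $(F,G)$-subsolution satisfies
$w\le M$ in $B_r(x)$ and $w\le M-\eta$ on $K_r(x)$, where $\eta>C(r^2F+rG)$. If $B_r(x)$ meets $S$,
suppose also that $M\ge\eta$. Then $w\le M-\eta/C$ in $B_{r/C}(x)$.
\end{lem}

\begin{proof}
Use the coordinates of (O), with origin at $x$ and a small multiple of $c_*r$ as unit of length.
Choose $M_0<M_1<1/m_0$ and set
$$
 \psi(y)=y_n-M_1\sqrt{|y'|^2+\delta^2}+2M_1\delta,\qquad Q=\{\psi\ge0,\ y_n\le1\}.
$$
Then $\psi(0)>0$, $\partial_n\psi=1$ and $\partial_\ell\psi\ge(1-m_0M_1)\ell_n$. For small $\delta$ the
top $Q\cap\{y_n=1\}$ lies in $K_r(x)$. If first $N$ and then $C_1$ are taken large, the function
$\varphi=M-\eta(e^{N\psi}-1)/C_1$ satisfies, in the original variables,
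$$
 M-\eta\le\varphi\le M,\qquad P\varphi\ge c\,\eta/r^2,\qquad\partial_\ell\varphi\le-c\,\eta/r
 \qquad\text{on }Q.
$$
We have $w\le\varphi$ on $\oD\cap\partial Q$, and (\ref{eq.sub}) excludes a positive maximum of
$w-\varphi$ inside $Q$. Thus $w\le\varphi$ near the origin.
\end{proof}

\begin{lem}
\label{l.holder}
Let $\underline w\le\overline w$ agree in $\cD$, and let $\overline w$ and $-\underline w$ be
$(F,G)$-subsolutions. Then $\underline w=\overline w=:w\in X$ and, for all small $r$,
\begin{equation}
\label{eq.holder}
 |w(x)-w(y)|\le C\,(|x-y|/r)^{\alpha}\,(\|w\|+r^2F+rG),
\end{equation}
where $C$ and $\alpha>0$ do not depend on $w$ and $r$.
\end{lem}

\begin{proof}
Let $x\in S$, and let $M=M(r)$ be the supremum of $\max(\overline w,0)$ over $B_r(x)$. We claim that
\begin{equation}
\label{eq.decay}
 M(cr)\le(1-c)M(r)+C(r^2F+rG).
\end{equation}
We may assume that $M$ is much larger than $r^2F+rG$. By (S) there is $y\in S\cap B_{c_*r}(x)$ such that
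$B_{4t}(y)$ misses $\overline\Gamma$, where $t$ is a fixed small multiple of $r$. If
$\dist(x,\Gamma)>r$ we take $y=x$. The function $M-\max(\overline w,0)$, extended by $M$ outside $\cD$,
is a non-negative supersolution of a Pucci inequality in $B_{4t}(y)$. It equals $M$ on a fixed portion of
$B_t(y)$, so it is at least $cM$ on $B_t(y)$ by the weak Harnack inequality. This proves
(\ref{eq.decay}) if $\dist(x,\Gamma)>r$. Otherwise $\cD$ is Lipschitz in $B_r(x)$, a Harnack chain
carries the lower bound to $K_r(x)$, and Lemma \ref{l.cone} applies. The same argument works for
$-\underline w$.

Now let $x\in\Gamma$ and $B_r(x)\cap S=\emptyset$. Let $M$ and $m$ be the supremum of $\overline w$ and
the infimum of $\underline w$ in $B_r(x)$. At a given point of $K_r(x)$ one of the functions $M-w$ and
$w-m$ is at least $(M-m)/2$. The Harnack inequality and Lemma \ref{l.cone} then give (\ref{eq.decay})
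for the oscillation $M-m$.

It remains to iterate. About a given point we use the first estimate down to the scale of its distance
from $S$, the second down to its distance from $\partial\cD$, and the interior H\"older estimate below
that scale.
\end{proof}

The next lemma serves to pass to the limit in the boundary condition.

\begin{lem}
\label{l.test}
Let a domain $\Omega$ be Lipschitz near $x\in\partial\Omega$, and let $w-\varphi$ have a local maximum
at $x$ relative to $\overline\Omega$, with $\varphi\in C^2$. Given $\eta,F>0$, there are an arbitrarily
small ball $V\ni x$ and a $C^2$ function $\tilde\varphi$ in a neighbourhood of
$\overline V\cap\overline\Omega$, such that
$$
 |\tilde\varphi-\varphi(x)|+|\nabla\tilde\varphi-\nabla\varphi(x)|\le\eta,\qquad P\tilde\varphi\ge F,\qquad
 (w-\tilde\varphi)(x)>\sup_{\partial V\cap\overline\Omega}(w-\tilde\varphi).
$$
The same function serves for all $P$ with given bounds and ellipticity constant.
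\end{lem}

\begin{proof}
For small $t$ choose $z$ with $|z-x|=t$ and $B_{ct}(z)\cap\Omega=\emptyset$. Put $V=B_{2t}(z)$ and
$\tilde\varphi(y)=\varphi(y)-\eps t\,(t/|y-z|)^N$. For large $N$ the added term has gradient $O(\eps)$
and contributes at least $c\eps/t$ to $P\tilde\varphi$. Take $\eps$ and then $t$ small.
\end{proof}

\section{Rays of minimal growth}
\label{s.3}

For the Dirichlet problem with continuous leading coefficients, resolvent estimates in $X$ were proved
in \cite{ArSc10}, also with the help of a maximum principle for $|u|$. Here no continuity is required.

\begin{thm}
\label{t.sector}
There are $\vartheta<\pi/2$ and $C$ such that, for $|\arg\lambda|\ge\vartheta$ and $|\lambda|\ge C$, each
solution $u\in X$ of $(A-\lambda)u=f$, $Bu=g$ satisfies
$$
 \|u\|\le C\,(|\lambda|^{-1}\|f\|+|\lambda|^{-1/2}\|g\|).
$$
\end{thm}

\begin{proof}
Otherwise there are solutions with $\|u_k\|=|u_k(x_k)|=1$ and $r_k=|\lambda_k|^{-1/2}\to0$, for which
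$r_k^2\|f_k\|+r_k\|g_k\|\to0$ and $r_k^2\lambda_k\to\lambda$ with $\Re\lambda\le0$.

If $|u_k|-\varphi$ has a local maximum at $x$, then so has $\Re(\zeta u_k)-\varphi$, where $|\zeta|=1$ and
$\zeta u_k(x)=|u_k(x)|$. Hence $|u_k|$ is an $(F_k,G_k)$-subsolution with $r_k^2F_k+r_kG_k\to0$. By
(\ref{eq.holder}), $\dist(x_k,S)\ge cr_k$. Passing to a subsequence, we find points $y_k$ with
$\dist(y_k,\partial\cD)\ge cr_k$ and $|u_k(y_k)|\to1$. Indeed, we may take $y_k=x_k$ unless
$\dist(x_k,\partial\cD)=o(r_k)$. In that case we apply Lemma \ref{l.cone} with $M=1$ at the nearest
boundary point, the radius being a small multiple of $r_k$.

A subsequence of $u_k(y_k+r_kx)$ converges in a ball about $0$ to a function $u$ with
$|u|\le|u(0)|=1$. Each $\Re(\zeta u)$ satisfies the two Pucci inequalities with right-hand side
$\Re(\zeta\lambda u)$, and $|u|$ is a subsolution with right-hand side zero. By the strong maximum
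principle $|u|\equiv1$.

Fix $x$ in the ball and put $w=\Re(\overline{u(x)}u)$. Since $w$ has a maximum at $x$, we get
$\Re\lambda\ge0$, whence $\Re\lambda=0$. The Harnack inequality for $1-w=|u-u(x)|^2/2$ now gives
$$
 \sup_{B_t(x)}|u-u(x)|^2\le Ct^2\sup_{B_{2t}(x)}|\Re(\lambda\overline{u(x)}u)|=o(t^2).
$$
So the differential of $u$ vanishes everywhere, and $u$ is constant. The Pucci inequalities then force
$\lambda u=0$, which contradicts $|\lambda u|=1$.
\end{proof}

\begin{thm}
\label{t.exist}
Realizations exist. Each of them is densely defined, has compact resolvent, and satisfies
$\|\cR(\lambda)\|\le C/|\lambda|$ for $|\arg\lambda|\ge\vartheta$ and $|\lambda|\ge C$.
\end{thm}

\begin{proof}
For a realization $T$, compactness of the resolvent follows from (\ref{eq.holder}). So $T-\lambda$ has
index zero, and Theorem \ref{t.sector} gives the estimate. If $f$ is smooth and vanishes near $S$, then
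$v=\mu\cR(-\mu)f-f$ solves $(A+\mu)v=-Af$, $Bv=-Bf$. Hence $v\to0$ as $\mu\to+\infty$, and the domain of
$T$ is dense.

To prove existence we use a monotone approximation and half-relaxed limits, as in \cite{BaSo91}. Let
$f,g$ be real, and let $P_h$ be obtained from $P$ by mollifying the coefficients. For a bounded Borel
function $\beta$ on $\partial\cD$, solve $(P_h+1)u=f$ with boundary data $\beta$ by means of harmonic
measure. All boundary points are regular, so the upper limit of $u$ at $x\in\partial\cD$ does not exceed
that of $\beta$. We require that
$$
 \beta=0\ \text{ on }S,\qquad\beta(y)=u(y+h\ell(y))-hg(y)\ \text{ for }y\in\Gamma.
$$
By (O), for small $h$ the points $y+h\ell(y)$ lie in a compact subset of $\cD$. On this set the harmonic
measure of $P_h+1$ has mass uniformly less than $1$. The contraction principle gives a unique solution
$u_h$, which is linear in $(f,g)$.

A multiple $\Theta$ of the mollified signed distance to $\partial\cD$ satisfies $\partial_\ell\Theta\ge1$
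on $\Gamma$, by (O). Comparison with $C_2-C_1\Theta$ yields $\|u_h\|\le C(\|f\|+\|g\|)$. The family $u_h$
is locally equicontinuous in $\cD$. It also tends to zero at each point of $S\setminus\overline\Gamma$
uniformly in $h$, by the first argument of Lemma \ref{l.holder}. Thus any sequence $h\to0$ has a
subsequence along which $u_h$ converges in $\cD$ to a solution of $(P+1)u=f$. Let $\overline u(x)$ and
$\underline u(x)$ be the upper and lower limits of $u_h(y)$ as $y\to x$ and $h\to0$ along it.

Suppose $\overline u-\varphi$ has a local maximum at $x\in\overline\Gamma$, and either $x\notin S$ or
$\overline u(x)>0$. We claim that $\limsup_{\Gamma\ni y\to x}(\partial_\ell\varphi-g)\ge0$. If not,
Lemma \ref{l.test} gives $V$ and $\tilde\varphi$ with $P_h\tilde\varphi\ge\|f-u_h\|+1$ and
$\partial_\ell\tilde\varphi-g\le-\eta<0$ on $\Gamma\cap V$. Let $u_h^*$ be the upper semicontinuous
envelope of $u_h$. For suitable $h\to0$, the function $u_h^*-\tilde\varphi$ attains its maximum over
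$\overline V\cap\oD$ at a point $x_h$ of a fixed compact subset of $V$, and necessarily
$x_h\in\partial\cD$. Moreover, we can arrange that either $V\cap S=\emptyset$ or $u_h^*(x_h)>0$. So there
are $y\in\Gamma$ arbitrarily close to $x_h$ with $\beta(y)\ge u_h^*(x_h)-h^2$. For these,
$$
 \tilde\varphi(y+h\ell(y))-\tilde\varphi(x_h)\ge u_h(y+h\ell(y))-u_h^*(x_h)\ge hg(y)-h^2,
$$
which is impossible for small $h$. The claim follows, and so does its analogue for $\underline u$.

By Lemma \ref{l.holder}, $\overline u=\underline u$. Hence the convergence is uniform, and the limit is a
solution in $X$ of $(P+1)u=f$, $\partial_\ell u=g$. Let $\cG(f,g)$ be the limit of $u_{1/k}$ along a
fixed free ultrafilter. The operator $\cG$ is linear and, by (\ref{eq.holder}), compact. Extend it to
complex data by linearity. For large $\mu$ the Fredholm equation
$$
 u=\cG\big(f+(1-\mu-a_0)u,\,-b_0u\big)
$$
has a unique solution $u=Rf$ for each $f\in X$, by Theorem \ref{t.sector}. It solves $(A+\mu)u=f$,
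$Bu=0$. In particular $R$ is injective, and $R^{-1}-\mu$ is a realization.
\end{proof}

\section{Model problems and the edge symbol}
\label{s.4}

By a model we mean a domain congruent to $\Omega=W\times\R^{n-m}$, together with boundary conditions.
Here either $m=0$ and $W$ is a point, or $m=1$ and $W$ is a half-line, or $m=2$ and
$W=\{0<\phi<\Phi\}$ in polar coordinates $(r,\phi)$, with $0<\Phi<2\pi$. Each closed face carries either
the Dirichlet condition or a condition $\partial_{\ell_j}u=0$. The constant real vector $\ell_j$ is
required to satisfy $\ell_j\cdot\nu_k>0$ for the inner unit normals $\nu_k$ of all faces, which implies
(O). The case $\Phi=\pi$ describes a jump of the boundary operator on a flat boundary.

Solutions are defined as in Section \ref{s.2}. On the edge between two oblique faces the condition at a
maximum point of $w-\varphi$ reads $\max_j\partial_{\ell_j}\varphi\ge0$.

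\begin{thm}
\label{t.model}
Let $a$ be a constant real positive definite matrix and $\lambda\in\C\setminus[0,\infty)$. Then every
bounded solution of $-\sum a_{i,j}\partial_i\partial_ju=\lambda u$ in a model is zero.
\end{thm}

The class of models is invariant under linear changes of variables, so we take $a$ to be the identity.
Points are written as $(x,y)\in W\times\R^{n-m}$. A bounded solution with H\"older continuous right-hand
side is uniformly H\"older continuous by Lemma \ref{l.holder}. Off the edge it is of class $C^{2,\alpha}$
up to the boundary, with the usual local estimates, see \cite{LiZh18}.

Let $m=2$, and number the faces $\phi=0$ and $\phi=\Phi$ by $0$ and $1$. We normalize $\ell_j$ so that
its projection on the $x$-plane is $(\cos\theta_j,\sin\theta_j)$. Then
\begin{equation}
\label{eq.theta}
 0<\theta_j<\pi,\qquad 0<\Phi-\theta_j<\pi.
\end{equation}
If both faces are oblique, put
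$$
 \sigma_0=1+\frac{\theta_0-\theta_1-\pi}{\Phi}<1,\qquad\psi=r^{\sigma_0}\sin(\theta_0-\sigma_0\phi).
$$
Otherwise put $\sigma_0=0$. The number $\sigma_0$ is the exponent of Varadhan and Williams \cite{VaWi85}.
The function $\psi$ is harmonic, satisfies the conditions on both open faces, and is comparable with
$r^{\sigma_0}$.

We begin with the problem in the plane angle. We use the spectral function of the
Sommerfeld--Malyuzhinets method, see \cite{KoMe24} for a survey of this circle of ideas. Instead of
solving the functional equations we count zeros.

\begin{lem}
\label{l.plane}
Let $\Re\kappa>0$ and $\beta_0,\beta_1\in\R$. Let $v$ be a bounded classical solution of
$\Delta v=\kappa^2v$ in $\overline W\setminus\{0\}$ which satisfies on side $j$ either $v=0$ or
$$
 \cos\theta_j\,\partial_1v+\sin\theta_j\,\partial_2v+i\beta_jv=0.
$$
If $|v-v(0)|+r|\nabla v|=O(r^\sigma)$ as $r\to0$, where $\max(\sigma_0,0)<\sigma<1$, then $v=0$.
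\end{lem}

\begin{proof}
For $z=\xi+i\tau$ put $h(\tau)=\arctan(\tan(\arg\kappa)\tanh\tau)$ and $\rho(z)=\xi-h(\tau)$. Then
$\rho(-z)=-\rho(z)$ and, for real $\phi$,
$$
 \Re\,\kappa\cos(z-\phi)=k(\tau)\cos(\rho-\phi),
$$
where $k(\tau)$ is comparable with $e^{|\tau|}$. For $|\rho-\phi|<\pi/2$ define
$$
 s(z)=\int_0^\infty e^{-\kappa r\cos(z-\phi)}\Big(\frac1r\,\partial_\phi v+\kappa\sin(z-\phi)\,v\Big)dr .
$$
By Green's formula this does not depend on $\phi\in[0,\Phi]$. So $s$ is holomorphic for
$-\pi/2<\rho<\Phi+\pi/2$. Taking $\phi=\rho$ we find, for $0\le\rho\le\Phi$,
\begin{equation}
\label{eq.as}
 s(z)=\pm i\,v(0)+O(e^{-\sigma|\tau|}),\qquad\tau\to\pm\infty.
\end{equation}

Assume first that both sides are oblique. Put $\gamma_j(z)=\kappa\cos(z-\theta_j)+i\beta_j$,
$c_0=v(0)\cot\theta_0$ and $c_1=v(0)\cot(\theta_1-\Phi)$. The boundary condition and an integration by
parts give
$$
 s(z)-c_0=-\frac{\gamma_0(-z)}{\sin\theta_0}\int_0^\infty e^{-\kappa r\cos z}\,v|_{\phi=0}\,dr.
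$$
Hence $E_0=\gamma_0\,(s-c_0)$ is even. Likewise $E_1=\gamma_1\,(s-c_1)$ is invariant under
$z\mapsto2\Phi-z$. Repeated reflections continue $s$ meromorphically to $\C$. Formula (\ref{eq.as})
persists in each vertical strip, because
$\gamma_0(-z)/\gamma_0(z)=e^{\mp2i\theta_0}+O(e^{-|\tau|})$ and
$\pm i-\cot\theta_0=e^{\mp2i\theta_0}(\mp i-\cot\theta_0)$, and similarly on side $1$.

Since $\beta_j$ is real, the zeros of $\gamma_j$ lie on the curves $\rho\in\theta_j+\pi/2+\pi\mathbb Z$.
It follows that $s$ is holomorphic in the strip
\begin{equation}
\label{eq.strip}
 \theta_0-3\pi/2<\rho<\theta_1+3\pi/2.
\end{equation}
Indeed, otherwise take a pole $z$ in this strip with the least value of $|\rho-\Phi/2|$. If
$\rho\le-\pi/2$, then $\gamma_0(z)\ne0$, and $-z$ is a pole. If $\rho\ge\Phi+\pi/2$, then
$\gamma_1(z)\neq0$, and $2\Phi-z$ is a pole. By (\ref{eq.theta}) the new pole lies in the strip and has a
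smaller value of $|\rho-\Phi/2|$, a contradiction.

We claim that $F(z)=s(z+\pi)-s(z-\pi)$ vanishes identically. Suppose it does not. The functions
$$
 F_j(z)=\gamma_j(z+\pi)F(z)=E_j(z+\pi)-E_j(z-\pi)
$$
are odd about $0$ and $\Phi$, respectively. By (\ref{eq.strip}) and symmetry, $F_0$ is holomorphic for
$|\rho|<\theta_1+\pi/2$, and $F_1$ for $|\rho-\Phi|<\Phi-\theta_0+\pi/2$. Choose $t$ near
$(\theta_0+\theta_1)/2$ so that $F$ has no zeros on the curve $\rho=t$. Then $0<t<\Phi$ and
$|t-\theta_j|<\pi/2$. Using $(\rho,\tau)$ as coordinates, put
$$
 I(\tau)=\int_{-t}^{t}\log|F_0(\rho,\tau)|\,d\rho+\int_t^{2\Phi-t}\log|F_1(\rho,\tau)|\,d\rho .
$$
This function is continuous, and smooth off a discrete set. Let $Z(\tau)$ be the number of zeros of $F_0$
in $|\rho|<t$ plus that of $F_1$ in $|\rho-\Phi|<\Phi-t$, both counted for $|\Im z|<\tau$. By oddness,
$Z(\tau)\ge2$. Let $Q(\tau)$ be the increment of $\log(F_0/F_1)$ along $\rho=t$ from height $-\tau$ to
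height $\tau$. On each of the two curvilinear rectangles, oddness shows that the top and one side carry
half of the increment of the argument. The argument principle and the Cauchy--Riemann equations therefore
give
\begin{equation}
\label{eq.count}
 I'(\tau)=\pi Z(\tau)-\Im Q(\tau)+h'(\tau)\,\Re Q(\tau).
\end{equation}
On $\rho=t$ the function $-\gamma_j(z+\pi)$ has positive real part, and its argument tends to
$\pm(\theta_j-t)$ as $\tau\to\pm\infty$. Thus $\Im Q\to2(\theta_0-\theta_1)$, while $\Re Q$ is bounded and
$h'\to0$. We obtain $I'(\tau)\ge2\Phi(1-\sigma_0)+o(1)$. On the other hand, (\ref{eq.as}) gives
$I(\tau)\le2\Phi(1-\sigma)\tau+C$. As $\sigma>\sigma_0$, this is a contradiction, and $F\equiv0$.

If exactly one side is Dirichlet, we may assume that it is side $0$. Then $v(0)=0$ and $s$ is even. We
repeat the argument with $\gamma_0\equiv1$ and with $\theta_0$ set equal to $\theta_1$. Now
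(\ref{eq.count}) gives $I'\ge2\pi+2(\theta_1-t)+o(1)$, whereas $I\le2(\Phi-t)\tau+C$. Since
$\pi+\theta_1>\Phi$, again $F\equiv0$.

In both cases $s$ has period $2\pi$. The strip (\ref{eq.strip}) is wider than $2\pi$, so $s$ is entire. If
both sides are Dirichlet, $s$ is entire with period $2\Phi$. In all cases (\ref{eq.as}) shows that $s$ is
constant and that the constant is zero. The odd part of $s(\phi+z)$ is $\kappa\sin z$ times the Laplace
transform of $v$ along the ray $\phi$, evaluated at $\kappa\cos z$. Hence $v=0$.
\end{proof}

To reduce Theorem \ref{t.model} to this lemma we shall convolve solutions in $y$. This needs
justification, since the condition on the edge is not obviously linear.

\begin{lem}
\label{l.edge}
Let $m=2$. There is $\sigma$, with $\max(\sigma_0,0)<\sigma<1$, having the following property. Let $u$ be
a bounded solution of $(1-\Delta)u=f$ in the model, with $f$ bounded and uniformly H\"older continuous.
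Let $v=u*\chi$ be its convolution in $y$ with a Schwartz function. Then
\begin{equation}
\label{eq.edge}
 |v(x,y)-v(0,y)|+r\,|\nabla_xv(x,y)|\le CKr^\sigma,\qquad r=|x|\le1,
\end{equation}
where $K=\|v\|+\|\nabla_yv\|+\|\nabla_y^2v\|+\|\Delta v\|+\|\nabla_y\Delta v\|$ and $C$ depends only on
the model.
\end{lem}

\begin{proof}
For fixed $y$, the function $v(\cdot,y)-v(0,y)$ is $O(r^\alpha)$ for some $\alpha>0$, and its Laplacian in
$x$ is $O(K)$. On an oblique side its derivative $g_j$ in the direction $\theta_j$ is a combination of
components of $\nabla_yv$. So $|g_j|+r|\partial_rg_j|\le CK$ by local estimates. The non-zero exponents of
homogeneous harmonic functions in $W$ under the principal boundary conditions are real and simple. For two
oblique sides they are of the form $\sigma_0+k\pi/\Phi$ with $k\in\mathbb Z$, and $\sigma_0<\pi/\Phi$. Take
$\sigma$ so close to $\max(\sigma_0,0)$ that $(0,\sigma]$ contains no exponent other than $\sigma_0$.
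Kondrat'ev's theorem on asymptotics at a corner \cite{Kond67} gives
$$
 v(x,y)-v(0,y)=c(y)\psi(x)+O(Kr^\sigma),
$$
where the first term is present only if $\sigma_0>0$. When that term vanishes, the gradient bound in
(\ref{eq.edge}) follows by scaling. So let $\sigma_0>0$.

Suppose $v$ satisfies the condition on the edge. Then $c\equiv0$. Indeed, $c$ is continuous, being a
uniform limit of continuous functions. If $\Re\,\zeta c(y_0)<0$, then for every $N$ the function
$\varphi=\Re\,\zeta v(0,y)-N\,\nu_0\cdot x$ touches $\Re\,\zeta v$ from above at $(0,y_0)$. For large $N$
both $\partial_{\ell_j}\varphi$ are negative, a contradiction.

It remains to prove that $v$ does satisfy this condition. The construction of $\cG f=\cG(f,0)$ in
Theorem \ref{t.exist} applies to $P=-\Delta$ in the wedge, with constants as barriers and with locally
uniform convergence. It gives a linear solution operator of norm at most $1$ which commutes with
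translations in $y$. In particular $(\cG f)*\chi=\cG(f*\chi)$ is a solution, and it obeys
(\ref{eq.edge}). Thus it suffices to show that $u=\cG f$.

We may assume that $u$ and $f$ are real. Let $w=\cG(f*\chi_1)$, where $\chi_1$ is a mollifier, and put
$$
 \Theta=\sqrt{1+|x|^2+|y|^2}-N\sum_k\arctan(\nu_k\cdot x),\qquad H=u-w+\eps(\psi-\Theta).
$$
Here $N$ is so large that $\partial_{\ell_j}\Theta<0$ on face $j$. As $\sigma_0<1$, the function $H$
attains its maximum. This cannot happen on an open face, where $\partial_{\ell_j}H>0$. Nor can it happen
on the edge. For then, by (\ref{eq.edge}) for $w$, the function
$\max H+w(0,y)+\eps\Theta-N'\nu_0\cdot x$ would touch $u$ from above for every $N'$. At an interior
maximum $\Delta H\le0$, so that $u-w\le\|f-f*\chi_1\|+C\eps$ there. Since $\psi-\Theta$ is bounded above,
letting $\eps\to0$ gives $u-w\le\|f-f*\chi_1\|$ everywhere. Shrinking the support of $\chi_1$ we get
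$u\le\cG f$. The reverse inequality follows on changing signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.model}]
We use induction on $m$. Suppose $u\ne0$, and let $\eta$ belong to the support of the Fourier transform of
some $u(x,\cdot)$. There are Schwartz functions $\chi_k$, with Fourier transforms supported in
$B_{1/k}(\eta)$, such that $u_k=u*\chi_k$ has norm $1$. After a translation in $y$ we have
$|u_k(x_k,0)|\ge1/2$ for some $x_k$. By Bernstein's inequality the $y$-derivatives of $u_k$ of any fixed
order are uniformly bounded, and $\nabla_y(e^{-i\eta\cdot y}u_k)=O(1/k)$.

If $x_k$ is unbounded, translates of $u_k$ converge along a subsequence to a non-zero bounded solution in
a model with smaller $m$, which is excluded. Otherwise local estimates and (\ref{eq.edge}) give a locally
uniform limit $e^{i\eta\cdot y}v(x)$, with $v$ bounded and non-zero. It satisfies $\Delta_xv=\kappa^2v$,
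where $\kappa^2=|\eta|^2-\lambda$ and $\Re\kappa>0$. For $m=0$ this is absurd. For $m=1$ the function $v$
is a multiple of $e^{-\kappa x}$. It does not vanish at $0$, and it violates the oblique condition, since
$-\kappa\,\ell\cdot\nu+i\beta\ne0$ for real $\beta$. For $m=2$ we have a contradiction with
Lemma \ref{l.plane}.
\end{proof}

\section{Completeness of root functions}
\label{s.5}

Fix any $c_0>0$. From now on we admit only models with $|\ell_j|=1$, $\ell_j\cdot\nu_k\ge c_0$ and
$c_0\le\Phi\le2\pi-c_0$.

\begin{defn}
\label{d.regular}
A point $x\in\oD$ is $(\eps,r)$-regular if there are a constant matrix $a^0$, a model $\Omega$ and a map
$h:B_r(x)\to\R^n$, such that
\begin{enumerate}
\item[1)] $\int_{\cD\cap B_r(x)}|a-a^0|\,dy\le\eps r^n$;
\item[2)] $|h(y)-y|\le\eps r$, and $h(y)\in\Omega$ if and only if $y\in\cD$;
\item[3)] $h$ takes each point of $S$ to a Dirichlet face, and each $y\in\Gamma$ to an oblique face with
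$|\ell_j-\ell(y)|\le\eps$.
\end{enumerate}
The problem has irregularity at most $d$ if, for every fixed $\eps>0$, the points which are not
$(\eps,r)$-regular can be covered by $O(r^{-d})$ balls of radius $r$ as $r\to0$.
\end{defn}

\begin{lem}
\label{l.blowup}
Let $T$ be a realization. For each $\delta>0$ there is $\eps\in(0,1)$ with the following property. Suppose
$r<\eps$, $1/2\le r^2|\lambda|\le2$ and $|\arg\lambda|\ge\delta$. If $\|u\|=1$ and
$r^2\|(T-\lambda)u\|\le\eps$, then $|u(x)|<1$ at every $(\eps^{n+1},r/\eps)$-regular point $x$.
\end{lem}

\begin{proof}
Otherwise there are $\eps_k\to0$ and corresponding $r_k,\lambda_k,u_k,x_k$ with $|u_k(x_k)|=1$. Consider
$v_k(y)=u_k(x_k+r_ky)$ on the rescaled domains $\cD_k$. By (\ref{eq.holder}) these functions extend to a
bounded sequence in $C^\alpha(\R^n)$. Pass to a subsequence such that $v_k\to v$ locally uniformly,
$r_k^2\lambda_k\to\lambda\notin[0,\infty)$, and the rescaled models converge to a model $\Omega$. Edges or
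faces may recede to infinity in this process.

By 2), the sets $\oD_k$ converge locally to $\overline\Omega$, and compact subsets of $\Omega$ eventually
lie in $\cD_k$. By 1), we may assume that the rescaled matrices converge in $L^n_{\rm loc}(\Omega)$ to a
constant matrix $a^0$. The rescaled lower order coefficients tend to zero. Hence
$-\sum a^0_{i,j}\partial_i\partial_jv=\lambda v$ in $\Omega$. By 3), each point of an open Dirichlet face
is a limit of points of the rescaled sets $S$, so $v$ vanishes there.

Suppose $\Re(\zeta v)-\varphi$ has a local maximum at a boundary point $y$ lying on no Dirichlet face, and
$\partial_{\ell_j}\varphi(y)<0$ for all faces containing $y$. Take $V$ and $\tilde\varphi$ from
Lemma \ref{l.test}, with $F$ large and $\eta$ small. For large $k$, the function
$\Re(\zeta v_k)-\tilde\varphi$ attains its maximum over $\overline V\cap\oD_k$ inside $V$. By 3), the ball
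$V$ misses the Dirichlet part of $\partial\cD_k$. Both the equation and the oblique condition for $v_k$
exclude such a maximum.

Thus $v$ is a bounded solution in the model with $|v(0)|=1$, contrary to Theorem \ref{t.model}.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}
\label{t.main}
Suppose that {\rm(O)} and {\rm(S)} hold and that problem {\rm(\ref{eq.P})} has irregularity at most $2$.
Then every realization $T$ has discrete spectrum and admits spectral synthesis. In particular, its root
functions are complete in $X$ and in $L^q(\cD)$ for $1\le q<\infty$.
\end{thm}

\begin{proof}
Let $R$ be large, $r=R^{-1/2}$ and $R/2\le|\lambda|\le2R$. By (\ref{eq.holder}) there is a fixed $c>0$ with
the following property: if $\|u\|=|u(x)|=1$ and $\|(T-\lambda)u\|\le R$, then $u$ has no zeros in
$B_{cr}(x)$.

Given $\delta>0$, take $\eps$ from Lemma \ref{l.blowup}. By hypothesis, the set of points which are not
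$(\eps^{n+1},r/\eps)$-regular has a $cr$-net consisting of $O(r^{-2})=O(R)$ points. Let $Y$ consist of the
functions in the domain of $T$ which vanish on this net. If $u\in Y$ had norm $1$ and
$\|(T-\lambda)u\|\le\eps R$ with $|\arg\lambda|\ge\delta$, then $|u|$ could attain its maximum neither at a
regular nor at an irregular point. So $T$ is of order $1$ for $|\arg\lambda|\ge\delta$.

A $cr$-net of the whole of $\oD$ shows in the same way that $T$ is of order $n/2$ for $|\arg\lambda|\ge0$.
Finally, Theorem \ref{t.exist} provides the resolvent estimate with $\vartheta<\pi/2$, so that
$1<\pi/(2\vartheta)$. Theorem \ref{t.abstract} applies, and $X$ is dense in $L^q(\cD)$.
\end{proof}

\begin{rem}
\label{r.rays}
Suppose that, for each $\eps$, all points are $(\eps,r)$-regular when $r$ is small. Then the net is empty.
Hence every ray $\arg\lambda\ne0$ is of minimal growth, and each corner $|\arg\lambda|<\delta$ contains all
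but finitely many eigenvalues.
\end{rem}

\section{Lipschitz domains, edges and Zaremba type problems}
\label{s.6}

Conditions (O) and (S) remain in force. We call the matrix $a$ admissible if $n=2$, or if $a=a'+a''$, where
$a'$ is continuous on $\oD$ and $a''$ is the restriction of a matrix of class $W^{1,n-2}(\R^n)$. For $n=3$
we also allow $a''\in BV(\R^3)$.

For an admissible matrix, condition 1) of Definition \ref{d.regular} fails only on a set covered by
$O(r^{-2})$ balls of radius $r$. This is trivial if $n=2$. If $n\ge3$ and $r$ is small, Poincar\'e's
inequality shows that failure of 1) at $x$ implies
$$
 \int_{B_r(x)}|\nabla a''|^{n-2}\ge c(\eps)\,r^2 .
$$
So a disjoint family of such balls has $O(r^{-2})$ members.

\begin{cor}
\label{c.three}
Let $\cD$ be a Lipschitz domain in $\R^2$ or $\R^3$, and let $a$ be admissible. Then the conclusions of
Theorem \ref{t.main} hold for every measurable oblique field $\ell$.
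\end{cor}

\begin{proof}
Conditions 2) and 3) can fail only within distance $r$ of $\partial\cD$. This set is covered by
$O(r^{1-n})$ balls of radius $r$.
\end{proof}

We say that the boundary data have edges if, near each boundary point, a $C^1$ diffeomorphism takes $\cD$
to a half-space or a wedge, and $S$ to a union of closed faces. On each remaining face $\ell$ is to be
continuous up to the edge, and on the edge it takes one of its limit values. The opening $\pi$ is allowed.
Polyhedral boundary data are defined in the same way, with a polyhedron in place of the wedge and the
simplices of a finite triangulation of its boundary in place of the faces.

\begin{cor}
\label{c.edges}
Let $a$ be admissible. The conclusions of Theorem \ref{t.main} hold in every dimension if the boundary data
have edges, and for $n\le5$ if they are polyhedral. If the boundary data have edges and $a$ is continuous
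on $\oD$, then all rays $\arg\lambda\ne0$ are of minimal growth.
\end{cor}

\begin{proof}
As $h$ we take the local diffeomorphism followed by the inverse of its affine approximation at $x$.
Condition (O) ensures that the resulting models are among those admitted, for some $c_0$. For data with
edges, uniform continuity shows that 2) and 3) hold at all points when $r$ is small. For polyhedral data
they hold outside the $Cr$-neighbourhood of the $(n-3)$-dimensional skeleton, which is covered by
$O(r^{3-n})$ balls. The last assertion follows from Remark \ref{r.rays}.
\end{proof}

\begin{exmp}
In a smooth domain consider the problem of \cite[\S~7]{ShTa13},
$$
 -\Delta u+\sum_{j=1}^n a_j\partial_ju+a_0u=\lambda u\ \text{ in }\cD,\qquad u=0\ \text{ on }S,\qquad
 \partial_\nu u+\eps\,\partial_tu=0\ \text{ on }\Gamma,
$$
with real $a_1,\dots,a_n$ and a real bounded tangential field $t$. It was treated there for small $|\eps|$.
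For $n\le3$ the root functions are complete for all real $\eps$ and all measurable $t$. For any $n$ they are
complete for all real $\eps$ if $\partial S$ and the jumps of $t$ lie on finitely many disjoint closed $C^1$
hypersurfaces of $\partial\cD$, the field being continuous up to these from either side.
\end{exmp}

\section{An example with incomplete root functions}
\label{s.7}

We conclude by showing that the exponent in Theorem \ref{t.main} is optimal.

\begin{thm}
\label{t.sharp}
For each $n\ge3$ and $d>2$ there is a Dirichlet problem {\rm(\ref{eq.P})} with real coefficients, satisfying
{\rm(S)} and of irregularity at most $d$, such that the root functions of any realization are complete
neither in $X$ nor in any $L^q(\cD)$.
\end{thm}

\begin{proof}
We may assume that $d<3$. Put $p=d/2$ and $b=1/(d-1)\in(1/2,1)$. In the half-cylinder $t>t_0$, $|y|<L$, with
$y\in\R^{n-1}$, consider
$$
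 A=t^{2/d}\,(-\partial_t^2+\partial_t-\Delta_y).
$$
The radius $L$ will be chosen large depending only on $d$, and after that $t_0$ is chosen large.

We first transplant $A$ to a bounded domain. Put
$$
 s=\frac{t^{1-1/d}}{1-1/d}+\frac{t^{-1/d}|y|^2}{2(n-1)},\qquad z=t^{-1/d}y .
$$
This map is injective, since $s$ increases with $t$ when $z$ is fixed. Its Jacobi matrix is $t^{-1/d}$ times
a matrix which is bounded together with its inverse. The functions $As$ and $Az$ are $O(t^{1/d-1})$. So in
the variables $(s,z)$ the operator $A$ is uniformly elliptic with bounded real coefficients, in a horn whose
radius is comparable with $s^{-b}$. We coil the horn by the map
$$
 (s,z)\mapsto(s\bmod2\pi,\ z+K\omega(s)),\qquad\omega(s)=s^{1/2-b}e^{i\sqrt s}\in\C\subset\R^{n-1},
$$
and embed $S^1\times\{|z|<1\}$ in $\R^n$ as a solid torus. If $s'\ge s+2\pi$, then
$|\omega(s')-\omega(s)|\ge cs^{-b}$. To see this, compare the arguments when $\sqrt{s'}-\sqrt s\le\pi$, and
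the moduli otherwise. Hence, for large $K$ and $t_0$, distinct turns stay disjoint even if their radii are
doubled. The image is our domain $\cD$. As $\omega'$ and $\omega''$ are bounded, $A$ has the form
(\ref{eq.P}) in $\cD$.

Each point of the horn has next to it a ball outside $\cD$ of radius comparable with $s^{-b}$. The Vitali
covering lemma therefore gives (S) for balls which meet only turns much thinner than themselves. For other
balls (S) holds since the horn is uniformly Lipschitz on the scale $s^{-b}$. The derivatives of $a$ and the
curvatures of the faces are $O(s^b)$, so all points with $s^{-b}\ge C(\eps)r$ are $(\eps,r)$-regular. For the
remaining points the first two $z$-coordinates are $O(r^{1-1/(2b)})$ and the others are $O(r)$. They are
covered by $O(r^{-1-1/b})=O(r^{-d})$ balls of radius $r$.

We now construct a functional annihilating all root functions. Let $\mu\le1/8$ be the first Dirichlet
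eigenvalue of the ball $|y|<L$, and $e(y)$ its eigenfunction. Let $\varphi(t,\lambda)$ solve
$$
 \varphi''+\varphi'=q\varphi,\qquad q=\mu-\lambda t^{-1/p},\qquad\varphi(t_0)=0,\quad\varphi'(t_0)=1.
$$
For $E=|\varphi+\varphi'|^2+|\varphi'|^2$ we have
$$
 E'/2\le\Re q\,|\varphi+\varphi'|^2-(1+\Re q)|\varphi'|^2+2|q|\,|\varphi+\varphi'|\,|\varphi'| .
$$
Hence $E'/2\le2|q|E$ always, and $E'/2\le(\Re q+2|q|^2)E$ if $|q|\le1/4$. Fix
$\theta\in(\pi/(2p),\pi/2)$, which is possible because $d>2$. Let $|\arg\lambda|\le\theta$ and
$\varrho=|\lambda|t^{-1/p}$. Then $(\log E)'/2$ is at most $2\mu-\frac12\varrho\cos\theta$ where
$8\varrho\le\cos\theta$, and at most $2\mu+2\varrho$ elsewhere. The integral of $\varrho$ over the latter set
is $O(|\lambda|^p)$. Consequently, for $t\ge2t_0$,
\begin{equation}
\label{eq.ode}
 |\varphi|+|\varphi'|\le C\exp\big(2\mu t-c_1|\lambda|t^{1-1/p}+C_1|\lambda|^p\big),
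\end{equation}
where $c_1,C_1>0$ depend only on $d$ and $\theta$. For $t\le2t_0$ the same holds without the middle term.

Choose $M$ with $M\cos p\theta=-C_1-1$. Let $\Lambda_R$ be the contour formed by the arc $|\lambda|=R$,
$|\arg\lambda|\le\theta$ and the two rays $\arg\lambda=\pm\theta$, $|\lambda|\ge R$. Given $\lambda_0\in\C$,
put
$$
 g_k(t)=\int_{\Lambda_R}(\lambda-\lambda_0)^{-k}\,\varphi(t,\lambda)\,e^{M\lambda^p}\,d\lambda,
 \qquad R>|\lambda_0| .
$$
These functions do not depend on $R$, and $g_0$ does not depend on $\lambda_0$. Taking $R=\eta t^{1/p}$ and
using (\ref{eq.ode}), we find for large $t$
$$
 |g_k|+|g_k'|\le C\exp\big((2\mu-c_1\eta+(C_1+M+1)\eta^p)\,t\big).
$$
As $p>1$, we can choose $\eta$ small and then $L$ large so that the exponent is negative. Therefore
$$
 l_k(u)=\int_{t_0}^\infty U(t)\,g_k(t)\,t^{-2/d}\,dt,\qquad U(t)=\int_{|y|<L}u(t,y)\,e(y)\,dy,
$$
is a bounded functional on $L^1(\cD)$. Moreover $l_0\ne0$, since
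$$
 |g_0'(t_0)|=2\sin(\pi/p)\int_0^\infty e^{-Mr^p}dr>0 .
$$

Let $u$ be a root function of a realization $T$ for the eigenvalue $\lambda_0$. It is a classical solution in
the half-cylinder, where the coefficients are smooth. Thus $U(t_0)=0$, and $t^{2/d}(-U''+U'+\mu U)$ is the
corresponding integral of $Tu$. In particular $U$ and $U'$ are bounded. On the other hand, $g_k(t_0)=0$ and
$$
 t^{2/d}(-g_{k+1}''-g_{k+1}'+\mu g_{k+1})-\lambda_0g_{k+1}=g_k .
$$
Integration by parts gives $l_k(u)=l_{k+1}((T-\lambda_0)u)$. Hence $l_0(u)=l_k((T-\lambda_0)^ku)=0$ for large
$k$, so the non-zero functional $l_0$ annihilates every root function.
\end{proof}

\end{document}
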